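\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{quest}{Question}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\F}{{\bf F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\Frob}{{\rm Frob}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Sha}{{\rm III}}

\begin{document}

\title{Lie algebras of residually trivial $p$-adic Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} For odd $p$ we determine the Lie algebras, reductive or not, of the images of the $p$-adic representations of $G_\Q$ that are trivial modulo $p$. We apply this to the inverse problem for algebraic monodromy groups.

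\section{Introduction}

Fix an odd prime $p$. The image of a continuous representation
$$\rho:G_\Q\to GL_n(\Q_p)$$
of the absolute Galois group of $\Q$ is a compact $p$-adic Lie group, and so has a Lie algebra $\fg\subset M_n(\Q_p)$. We do not assume that $\rho$ is semisimple or finitely ramified. By the theorem of Scholz and Reichardt every finite $p$-group is a Galois group over $\Q$ (see Chapter 2 of [S]). We consider the corresponding inverse problem for Lie algebras.

\begin{definition}
We call $\rho$ residually trivial if a conjugate of it takes values in $1+pM_n(\Z_p)$. A Lie subalgebra of $M_n(\Q_p)$ is said to occur if it is the Lie algebra of the image of a residually trivial representation of $G_\Q$.
\end{definition}

Every Lie subalgebra of $M_n(\Q_p)$ is the Lie algebra of a closed subgroup of $1+pM_n(\Z_p)$, so any obstruction to its occurring is arithmetic. Write $\fg'=[\fg,\fg]$ and $\fg''=[\fg',\fg']$. A simple Lie algebra over $\Q_p$ is {\it isotropic} if it has a non-zero ad-nilpotent element.

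\begin{theorem}\label{main}
A Lie subalgebra $\fg$ of $M_n(\Q_p)$ occurs if and only if it satisfies the following three conditions.
\begin{enumerate}
\item[(1)] Every simple quotient of $\fg$ is isotropic.
\item[(2)] $\dim\fg/\fg'\leq 1$.
\item[(3)] If $\fg'\neq\fg''$, there is an $h\in\fg$ with eigenvalues integral over $\Z_p$ that acts as the identity on $\fg'/\fg''$, and $\fg'/\fg''$ is spanned by the images of elements $X$ such that $[Y,X]=X$ for some $Y\in h+\fg'$.
\end{enumerate}
\end{theorem}

The last requirement in (3) is automatic if ${\rm ad}\,h$ is semisimple. For solvable algebras the answer takes a simple form, and finite ramification suffices.

\begin{cor}\label{solvable}
A non-zero solvable subalgebra $\fg\subset M_n(\Q_p)$ occurs if and only if
$$\fg=\Q_ph\oplus\fu_1\oplus\fu_2\oplus\cdots,$$
where $h$ has integral eigenvalues, ${\rm ad}\,h$ is multiplication by $k$ on $\fu_k$, and $\fu_1$ generates $\bigoplus_k\fu_k$. If $S$ is any set of $\dim\fu_1$ primes congruent to $1$ mod $p$, the representation may be taken unramified outside $S\cup\{p\}$. A smaller number of primes does not suffice.
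\end{cor}

The next statement has no residual hypothesis.

\begin{cor}\label{groups}
Let $\bf G$ be a connected linear algebraic group over $\overline{\Q}_p$ whose derived group ${\bf G}'$ is perfect, and write ${\bf G}/{\bf G}'\simeq{\bf G}_m^e\times{\bf G}_a^r$. There is a continuous homomorphism $G_\Q\to{\bf G}(\overline{\Q}_p)$ with Zariski dense image if and only if $r\leq1$.
\end{cor}

\noindent{\bf Remark:} The integrality in (3) is a real constraint. For $a\in\Q_p$ let $\fg_a\subset M_3(\Q_p)\times M_2(\Q_p)$ consist of the pairs
$$\left(\begin{pmatrix}A+ta&v\\0&0\end{pmatrix},\begin{pmatrix}t&x\\0&0\end{pmatrix}\right),\qquad A\in\mathfrak{sl}_2(\Q_p),\quad v\in\Q_p^2,\quad t,x\in\Q_p.$$
An element $h$ as in (3) has $t=1$, so its first block has trace $2a$. By the theorem, $\fg_a$ occurs exactly when $a\in\Z_p$.

\vspace{3mm}

Most earlier constructions of representations of $G_\Q$ with large image concern reductive groups: see [G], [CR], [Ka], [T], [M], and recently [LM] and [Ra]. In particular Tang [T] studies the question of Corollary \ref{groups} for reductive groups and large $p$. The construction of representations as limits of lifts ramified at more and more primes is due to Ramakrishna [R].

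The work closest to ours is that of Hajir, Larsen, Maire and Ramakrishna [HLMR], who set out to characterise the finitely generated pro-$p$ quotients of the tame Galois group of a number field. They adapt the method of Scholz and Reichardt to realise the groups that they call {\it stably inertially generated}, and they give classes of groups with no tame realisation over $\Q$. The notion of an inertial element used below comes from their paper, and the case $\fg=\fg'$ of Theorem \ref{main} is essentially a consequence of their work.

What is added here is the treatment of an arbitrary $\fg$, which leads to a necessary and sufficient condition. When $\fg\neq\fg'$ the field cut out by $\rho$ contains the cyclotomic $\Z_p$-extension, and when $\fg'\neq\fg''$ the scale on which its Galois group acts cannot be changed. This is the origin of (3). It also means that the embedding problems we meet need not be central. We solve them by adding auxiliary primes in pairs, a device that goes back to Shafarevich and Neukirch (see [N] and Chapter IX of [NSW]), and that was brought to the lifting of Galois representations in [KLR].

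We do not treat $p=2$, and we do not classify the Lie algebras of representations with arbitrary reduction mod $p$.

Section 2 restates the conditions of Theorem \ref{main} and proves their necessity. Section 3 constructs the auxiliary primes, which are used in Section 4 to prove sufficiency. The corollaries are deduced in Section 5, and Section 6 lists what is left open.

\vspace{3mm}

\noindent{\bf Notation:} Let $\varepsilon$ be the $p$-adic cyclotomic character, $B_\infty$ the cyclotomic $\Z_p$-extension of $\Q$, and $B_m$ its subfield of degree $p^m$. Thus $\log\varepsilon$ identifies $\Gal(B_\infty/\Q)$ with $p\Z_p$. By the Kronecker--Weber theorem, and because a pro-$p$ group with procyclic abelianisation is procyclic, $B_\infty$ is the maximal pro-$p$ extension of $\Q$ unramified outside $p$. It is therefore also the maximal such extension of each $B_m$.

If $L\subset pM_n(\Z_p)$ is a $\Z_p$-submodule with $[L,L]\subset pL$, then $\exp(L)$ is a uniform pro-$p$ group with Lie algebra $L\otimes\Q_p$. It is generated by the exponentials of any basis of $L$. The map $X\mapsto\exp(p^jX)$ identifies $L/pL$ with $\exp(p^jL)/\exp(p^{j+1}L)$, on which $\exp(L)$ acts trivially (Chapters 4 and 9 of [DDMS]).

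\section{Inertial elements}

\begin{definition}
Consider pairs $(\fk,h)$ of one of two kinds:
\begin{enumerate}
\item[(a)] $\fk=\fg$ and $h=0$;
\item[(b)] $\fk$ is an ideal of codimension one in $\fg$, and $h\in\fg\setminus\fk$ has eigenvalues integral over $\Z_p$.
\end{enumerate}
An element $X\in\fg$ is inertial for $(\fk,h)$ if $[Y,X]=X$ for some $Y\in h+\fk$. We call $(\fk,h)$ an inertial pair if its inertial elements span $\fk$.
\end{definition}

\begin{prop}\label{algebra}
The algebra $\fg$ satisfies (1), (2) and (3) if and only if it has an inertial pair.
\end{prop}

\noindent{\bf Proof:} Let $(\fk,h)$ be an inertial pair. Inertial elements lie in $\fg'$, and $\fg'\subset\fk$. So $\fk=\fg'$ and (2) holds. The relation $[Y,X]=X$ forces ${\rm ad}\,X$ to be nilpotent, and $\fg'$ surjects onto each simple quotient of $\fg$. This gives (1). As $\fg'$ acts trivially on $\fg'/\fg''$, the element $h$ acts as the identity on the image there of each inertial element. This gives (3).

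Conversely assume (1), (2) and (3), and put $\fk=\fg'$. If $\fg=\fg'$ take $h=0$. If $\fg\neq\fg'=\fg''$ take any $h\notin\fg'$, scaled so as to have integral eigenvalues. If $\fg'\neq\fg''$ take $h$ as in (3). Let $W\subset\fg'$ be the span of the inertial elements. In all three cases $W+\fg''=\fg'$.

Let $\fs$ be a Levi subalgebra of $\fg$. The span of the nilpotent elements of $\fs$ is stable under its automorphisms, hence is an ideal, and by (1) it is all of $\fs$. By complete reducibility $h+\fk$ contains an element $h_0$ that commutes with $\fs$. If $X\in\fs$ is nilpotent, the Jacobson--Morozov theorem gives $T\in\fs$ with $[T,X]=X$, and then $[h_0+T,X]=X$. Hence $\fs\subset W$.

We have $\fg'=\fs+[\fg,{\rm rad}\,\fg]$, and the second summand is a nilpotent ideal of $\fg$. So $\fg'$ is spanned by elements $Z$ with ${\rm ad}\,Z$ nilpotent on $\fg$. For such $Z$ and $t\in\Q_p$ the automorphism $\exp(t\,{\rm ad}\,Z)$ preserves $h+\fk$, and therefore preserves $W$. It follows that $W$ is an ideal of $\fg'$. The quotient $\fg'/W$ is nilpotent as $\fs\subset W$, and perfect as $W+\fg''=\fg'$. Thus $W=\fg'$.

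\begin{prop}\label{necessary}
If $\fg$ occurs, then it has an inertial pair.
\end{prop}

\noindent{\bf Proof:} We may assume that $\fg$ is the Lie algebra of $G=\rho(G_\Q)\subset1+pM_n(\Z_p)$. Then $\log g\in\fg$ for all $g\in G$, as one sees by taking $p$-power powers of $g$.

For a prime $q\neq p$, the image of an inertia group at $q$ is generated by one element $\exp X$. If $\exp Y_0$ is the image of a Frobenius element in the same decomposition group, then $\exp({\rm ad}\,Y_0)X=qX$. Here $X,Y_0\in\fg\cap pM_n(\Z_p)$. If $X\neq0$ it follows that $q\equiv1$ mod $p$, and on taking logarithms that
$$[Y,X]=X,\qquad Y=Y_0/\log q.$$

Let $\fk$ be the span of these elements $X$, for all inertia groups at all $q\neq p$. It is stable under $G$, so it is an ideal of $\fg$. Let $I$ be the closed normal subgroup generated by the $\exp X$. It is contained in the group $\exp(\fk\cap pM_n(\Z_p))$, so its Lie algebra is exactly $\fk$. Moreover $G/I$ is a quotient of $\Gal(B_\infty/\Q)$.

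If $G/I$ is finite, then $(\fg,0)$ is an inertial pair. Otherwise $\log\varepsilon$ factors through a surjection $l:G\to p\Z_p$ with kernel $I$. Its differential $\lambda:\fg\to\Q_p$ has kernel $\fk$ and satisfies $\lambda(\log g)=l(g)$ for all $g\in G$. In particular $\lambda(Y)=1$ for each $Y$ above. Choose $g$ with $l(g)=p$ and put $h=p^{-1}\log g$. Then $h\in M_n(\Z_p)$ and $\lambda(h)=1$, so $(\fk,h)$ is an inertial pair.

\section{Auxiliary primes}

Fix $m\geq0$. Put $F=B_m$ and $\Delta=\Gal(F/\Q)$, and let $\fp$ be the prime of $F$ above $p$. A rational prime $q\equiv1$ mod $p^{m+2}$, or a prime of $F$ above it, will be called {\it admissible}. These are the primes that split completely in $B_{m+1}(\mu_p)$.

For a finite set $T$ of primes of a number field $K$, let $G_{K,T}$ be the Galois group of the maximal extension unramified outside $T$, $p$ and $\infty$. For a finite $\F_p[G_{K,T}]$-module $M$ let $M^*={\rm Hom}(M,\mu_p)$, and let $\Sha^i_T(K,M)$ be the kernel of localisation from $H^i(G_{K,T},M)$ to the places in $T$ or above $p$. The infinite places play no role as $p$ is odd. We use Poitou--Tate duality in the following form (Section VIII.6 of [NSW]):
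\begin{itemize}
\item $\Sha^2_T(K,M)$ is dual to $\Sha^1_T(K,M^*)$;
\item the images under localisation of $H^1(G_{K,T},M)$ and $H^1(G_{K,T},M^*)$ are exact annihilators for local duality.
\end{itemize}

\begin{lemma}\label{sha}
We have $\Sha^1_\emptyset(F,\mu_p)=0$. If $M$ is a finite $\F_p[\Delta]$-module and $S$ is a finite set of primes different from $p$, then $\Sha^2_S(\Q,M)=0$.
\end{lemma}

\noindent{\bf Proof:} The space $H^1(G_{F,\emptyset},\F_p)$ is the line of characters of $\Gal(B_{m+1}/F)$. As $F$ is totally real, Tate's Euler characteristic formula reads $h^0-h^1+h^2=0$, so $H^2(G_{F,\emptyset},\F_p)=0$. The first assertion follows by duality.

The same vanishing holds over $\Q$. Since $M$ is a successive extension of trivial modules, $H^2(G_{\Q,\emptyset},M)=0$, and so $\Sha^1_\emptyset(\Q,M^*)=0$. This last group contains $\Sha^1_S(\Q,M^*)$, and duality gives the second assertion.

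\begin{lemma}\label{classes}
Let $\fr$ be an admissible prime of $F$. There is a character $\chi_\fr:G_F\to\F_p$ that is ramified at $\fr$ and unramified outside $\fp\fr$. There is also an element $\pi_\fr\in F^*$ that is a $p$th power in $F_\fp$, and whose valuation is $1$ mod $p$ at $\fr$ and $0$ mod $p$ at every other prime.
\end{lemma}

\noindent{\bf Proof:} Let $A$ be the image of $H^1(G_{F,\{\fr\}},\F_p)$ in the plane $H^1(F_\fr,\F_p)$. Let $A'$ be the image in $H^1(F_\fr,\mu_p)$ of the classes in $H^1(G_{F,\{\fr\}},\mu_p)$ that are trivial at $\fp$. These are exact annihilators, so $\dim A+\dim A'=2$.

A character in $H^1(G_{F,\{\fr\}},\F_p)$ that is unramified at $\fr$ factors through $\Gal(B_{m+1}/F)$, and is therefore trivial at $\fr$. So $A$ meets the unramified line in $0$. The same is true of $A'$ by Lemma \ref{sha}. Hence $A$ and $A'$ are both ramified lines. This gives $\chi_\fr$, and by Kummer theory it gives $\pi_\fr$.

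\begin{lemma}\label{cebotarev}
Let $T$ be a finite set of admissible primes of $F$, and let $c:T\to\F_p$ be a function. Let $E/\Q$ be a finite Galois $p$-extension containing $B_{m+1}$, and let $g\in\Gal(E/B_{m+1})$. There are infinitely many admissible primes $\fq$ of $F$ whose Frobenius class in $\Gal(E/F)$ contains $g$ and for which, after $\chi_\fq$ is multiplied by an element of $\F_p^*$,
$$\chi_\fq(\Frob_\fr)=c(\fr)\quad\mbox{for all }\fr\in T.$$
\end{lemma}

\noindent{\bf Proof:} Let $K=F(\mu_p,\pi_\fr^{1/p}:\fr\in T)$. The valuations of the $\pi_\fr$ show that $\Gal(K/F(\mu_p))=\mu_p^T$. Complex conjugation acts on this group by inversion, and acts trivially on $\Gal(E(\mu_p)/F(\mu_p))$. So $K$ and $E(\mu_p)$ are linearly disjoint over $F(\mu_p)$.

Fix a generator $\zeta$ of $\mu_p$. The Chebotarev density theorem gives infinitely many degree one primes $\mathfrak Q$ of $F(\mu_p)$, prime to $p$ and to the $\pi_\fr$, with Frobenius class that of $g$ in $E(\mu_p)$, and with $p$th power residue symbols $(\pi_\fr/\mathfrak Q)=\zeta^{-c(\fr)}$. The prime $\fq$ of $F$ below $\mathfrak Q$ is admissible.

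Let ${\rm rec}_v$ denote the local reciprocity map. Scale $\chi_\fq$ so that $\zeta^{\chi_\fq({\rm rec}_\fq u)}=(u/\mathfrak Q)$ for the units $u$ of $F_\fq$. In the reciprocity law $\sum_v\chi_\fq({\rm rec}_v\pi_\fr)=0$ only the places $\fr$ and $\fq$ contribute, and they contribute $\chi_\fq(\Frob_\fr)$ and $-c(\fr)$ respectively.

\vspace{3mm}

Lemma \ref{cebotarev} does not control the values of $\chi_\fq$ at the conjugates of $\fq$. We cancel these values by using two primes.

\begin{lemma}\label{pair}
Let $S$ be a finite set of admissible rational primes, and let $z_\fr\in H^1(F_\fr,\F_p)$ be given for each prime $\fr$ of $F$ above $S$. Let $E/\Q$ be a finite Galois $p$-extension. There are distinct admissible primes $q,q'\notin S$ that split completely in $E$, primes $\fq,\fq'$ of $F$ above them, and a character $\chi:G_F\to\F_p$, such that:
\begin{itemize}
\item $\chi$ restricts to $z_\fr$ at each $\fr$ above $S$;
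\item $\chi$ is ramified at $\fq$ and $\fq'$, and trivial at all other primes above $q$ and $q'$;
\item $\chi$ is unramified at the primes not above $S\cup\{p,q,q'\}$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof:} There is a linear combination $\psi$ of the $\chi_\fr$, for $\fr$ above $S$, such that each $z_\fr-\psi|_{G_{F_\fr}}$ is unramified. Enlarge $E$ so that it contains $B_{m+1}$ and the field cut out by $\psi$. Then $\psi$ is trivial above any prime that splits completely in $E$. Subtracting $\psi$, we may therefore assume that all the $z_\fr$ are unramified.

We choose inductively admissible primes $\fq_1,\fq_2,\ldots$ of $F$, lying above distinct primes $q_1,q_2,\ldots\notin S$ that split completely in $E$, together with normalisations $\chi_b$ of the $\chi_{\fq_b}$. For $\delta\in\Delta\setminus\{1\}$ write $s_b(\delta)=\chi_b(\Frob_{\delta\fq_b})$. We require that
\begin{align*}
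\chi_b(\Frob_\fr)&=\tfrac12z_\fr(\Frob_\fr)&&\mbox{for $\fr$ above $S$},\\
\chi_b(\Frob_{\delta\fq_a})&=-s_a(\delta)&&\mbox{for $a<b$ and $\delta\neq1$},\\
\chi_a(\Frob_{\delta\fq_b})&=-s_a(\delta)&&\mbox{for $a<b$ and $\delta\neq1$}.
\end{align*}

To see that $\fq_b$ exists, note that the third line prescribes the values on $\Frob_{\fq_b}$ of $\Delta$-conjugates of $\chi_1,\ldots,\chi_{b-1}$. Each of these conjugates is ramified at a prime at which all the others, and $E$, are unramified. So they cut out independent extensions of $E$. Let $E'$ be the compositum of $E$ with the fields cut out by all the conjugates. It is a Galois $p$-extension of $\Q$, and some $g\in\Gal(E'/E)$ has the prescribed values. Now apply Lemma \ref{cebotarev} to $E'$ and $g$, with $c$ given by the first two lines.

There are only finitely many possibilities for the functions $s_b$, so $s_a=s_b$ for some $a<b$. Then $\chi=\chi_a+\chi_b$, $\fq=\fq_a$ and $\fq'=\fq_b$ have the required properties.

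\section{A converging sequence of lifts}

Let $(\fk,h)$ be an inertial pair in $\fg$. After conjugating we may assume that $h\in M_n(\Z_p)$. Consider the representation
$$\theta:G_\Q\to1+pM_n(\Z_p),\qquad\theta(g)=\exp(\log\varepsilon(g)\cdot h).$$

\begin{prop}\label{lift}
Let $L\subset\fk\cap pM_n(\Z_p)$ be a lattice in $\fk$ that is normalised by $\theta(G_\Q)$, satisfies $[L,L]\subset pL$, and has a basis $X_1,\ldots,X_d$ of inertial elements. Then $G=\exp(L)\,\theta(G_\Q)$ is the image of a continuous representation of $G_\Q$.
\end{prop}

\noindent{\bf Proof:} Put $N_j=\exp(p^jL)$. These are normal subgroups of $G$, and $G=\varprojlim G/N_j$. We identify $N_j/N_{j+1}$ with $M=L/pL$. The group $N_0$ acts trivially on $M$, and we let $G_\Q$ act through $\theta$. Choose $m$ such that this action factors through $\Delta=\Gal(B_m/\Q)$, and use the notation of Section 3. Choose $Y_i\in h+\fk$ with $[Y_i,X_i]=X_i$.

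We will construct compatible homomorphisms $\rho_j:G_\Q\to G/N_j$, an increasing sequence of finite sets $S_j$ of admissible primes, and for each $q\in\bigcup S_j$ a decomposition group $D_q$ and a continuous homomorphism $r_q:D_q\to G$, such that
\begin{equation}\label{star}
\rho_j\mbox{ is unramified outside }S_j\cup\{p\},\qquad\rho_j|_{D_q}=r_q\bmod N_j\quad(q\in S_j).\tag{$*$}
\end{equation}
We begin with $\rho_0=\theta\bmod N_0$ and $S_0=\emptyset$. Assume that $\rho_j$ and $S_j$ have been found.

\vspace{2mm}

{\it Lifting.} The obstruction to lifting $\rho_j$ to a homomorphism $G_{\Q,S_j}\to G/N_{j+1}$ lies in $H^2(G_{\Q,S_j},M)$. It is trivial at $q\in S_j$ because of $r_q$. It is trivial at $p$ because the maximal pro-$p$ quotient of $G_{\Q_p}$ is free (Theorem 7.5.11 of [NSW]). By Lemma \ref{sha} there is a lift $\rho'$, unramified outside $S_j\cup\{p\}$.

For $q\in S_j$ the group $D_q$ lies in $G_F$ and acts trivially on $M$. So there are characters $z_{q,i}:D_q\to\F_p$ such that
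$$r_q(g)\equiv\exp\Big(p^j\sum_iz_{q,i}(g)X_i\Big)\rho'(g)\bmod N_{j+1}\qquad(g\in D_q).$$
We remove the $z_{q,i}$ for $i=1,\ldots,d$ in turn, adding two primes each time. Let $S$ denote the set of primes in use when we reach $i$, and $\rho'$ the lift obtained up to then.

\vspace{2mm}

{\it Choice of the new primes.} For small $t\in\Q_p$ the Campbell--Hausdorff formula gives $\exp(tY_i)\exp(-th)=\exp Z(t)$, with $Z(t)\in\fk$ and $Z(t)\to0$ as $t\to0$. So there is an $s$ such that
\begin{equation}\label{close}
\exp(tY_i)\in N_{j+1}\exp(th)\quad\mbox{for all }t\in p^{s+1}\Z_p.\tag{$**$}
\end{equation}
The homomorphisms $\rho'$ and $\theta\bmod N_{j+1}$ have pro-$p$ images, and they agree modulo the finite group $N_0/N_{j+1}$. Hence they agree on $G_E$ for some finite Galois $p$-extension $E/\Q$, which we take to contain $B_s$.

Apply Lemma \ref{pair} to $S$ and $E$. For $q\in S$ we prescribe $z_{q,i}$ at the prime of $F$ determined by $D_q$, and $0$ at the other primes above $q$. We obtain a character $\chi$ and two new primes. For each new prime $q$ choose $D_q$ above the prime of $F$ at which $\chi$ ramifies.

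Let $x:G_\Q\to M$ be a cocycle representing the corestriction of $\chi X_i\in H^1(G_F,M)$. For $g\in G_F$,
$$x(g)=\sum_{\delta\in\Delta}\chi(\tilde\delta^{-1}g\tilde\delta)\,\delta X_i,$$
where $\tilde\delta\in G_\Q$ lifts $\delta$. If $q$ is in $S$ or is one of the new primes, then only $\delta=1$ contributes on $D_q$, so that $x|_{D_q}=\chi|_{D_q}X_i$. Replace $\rho'$ by $\rho''=\exp(p^jx)\rho'$. This is a lift of $\rho_j$, unramified outside $S$, $p$ and the new primes. At each $q\in S$ the character $z_{q,i}$ has become $0$, and the other $z_{q,i'}$ are unchanged.

\vspace{2mm}

{\it Local lifts at the new primes.} Let $q$ be a new prime. It splits completely in $E(\mu_p)$. So $\log q\in p^{s+1}\Z_p$, and $\rho''=\exp(p^j\chi X_i)\theta$ on $D_q$. As $\chi$ is ramified on $D_q$, the maximal pro-$p$ quotient of $D_q$ contains a generator $\tau$ of inertia with $\chi(\tau)=1$ and a Frobenius element $\sigma$ with $\chi(\sigma)=0$. It is the pro-$p$ group on $\sigma$ and $\tau$ with the single relation $\sigma\tau\sigma^{-1}=\tau^q$. Put
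$$r_q(\tau)=\exp(p^jX_i),\qquad r_q(\sigma)=\exp(\log q\cdot Y_i).$$
The relation holds because $[Y_i,X_i]=X_i$. By (\ref{close}), $r_q$ takes values in $G$ and reduces to $\rho''|_{D_q}$ modulo $N_{j+1}$. Thus all the $z_{q,i'}$ vanish at the new primes, and they remain zero at the later steps.

\vspace{2mm}

After the step $i=d$ we have $\rho_{j+1}$ and $S_{j+1}$ satisfying (\ref{star}). Let $\rho:G_\Q\to G$ be the limit of the $\rho_j$. It surjects onto $G/N_0$, and $\rho|_{D_q}=r_q$ for every $q\in\bigcup S_j$. The primes added when $j=0$ show that the image of $\rho$ contains $\exp X_1,\ldots,\exp X_d$, which generate $N_0$. Hence $\rho$ is surjective.

\vspace{3mm}

\noindent{\bf Proof of Theorem \ref{main}:} By Propositions \ref{algebra} and \ref{necessary} it remains to show that $\fg$ occurs if it has an inertial pair $(\fk,h)$. Conjugation by $\theta(G_\Q)$ preserves $\fg$ and $h+\fk$, and so preserves the set of inertial elements. Take finitely many inertial elements that span $\fk$, and let $L$ be the $\Z_p$-span of all their conjugates under the compact group $\theta(G_\Q)$. This is a lattice in $\fk$ normalised by $\theta(G_\Q)$, and by Nakayama's lemma it has a basis of inertial elements. Multiples of inertial elements are inertial. So after multiplying $L$ by a power of $p$ we may apply Proposition \ref{lift}. The resulting group $G\subset1+pM_n(\Z_p)$ has Lie algebra $\fk+\Q_ph=\fg$.

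\section{Solvable algebras and algebraic groups}

\noindent{\bf Proof of Corollary \ref{solvable}:} Suppose that $\fg\neq0$ is solvable and occurs. Then $\fu=\fg'$ is nilpotent, and by Theorem \ref{main} we have $\fg=\Q_ph\oplus\fu$, where $h$ has integral eigenvalues and acts as the identity on $\fu/[\fu,\fu]$. So $h$ acts as multiplication by $k$ on the $k$th quotient of the lower central series of $\fu$. These scalars being distinct, $\fu$ is the sum of the eigenspaces $\fu_k$, and $\fu_1$ generates $\fu$.

The image of the representation acts on $\fu/[\fu,\fu]$ by scalars. So in the proof of Proposition \ref{necessary} each prime $q\neq p$ contributes at most a line to this quotient, and at least $d=\dim\fu_1$ such primes ramify.

Conversely let $\fg$ have the stated form, with $h\in M_n(\Z_p)$, and let $S=\{q_1,\ldots,q_d\}$. The maximal pro-$p$ quotient of $G_{\Q,S}$ has a presentation with generators $\gamma,\tau_1,\ldots,\tau_d$ and relations $\sigma_i\tau_i\sigma_i^{-1}=\tau_i^{q_i}$ (Section 11.4 of [Ko]). Here $\gamma$ maps to a generator of $\Gamma=\Gal(B_\infty/\Q)$, the element $\tau_i$ generates inertia at $q_i$, and $\sigma_i$ is an element of the free pro-$p$ group that represents a Frobenius element at $q_i$.

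Let $\Gamma$ act on the unipotent group $U=\exp\fu$ through $\theta$. For $t\in\Q_p^*$, multiplication by $t^k$ on $\fu_k$ defines an automorphism of $U\rtimes\Gamma$. When $t$ is small it carries any given finite set into the pro-$p$ group $\exp(\fu\cap pM_n(\Z_p))\rtimes\Gamma$. So for any elements $Z_i=\sum_kZ_{i,k}$, with $Z_{i,k}\in\fu_k$, the assignment $\tau_i\mapsto\exp Z_i$, with $\gamma$ sent to its image in $\Gamma$, defines a continuous homomorphism from the free pro-$p$ group to $U\rtimes\Gamma$.

Let $w_i$ be the $U$-component of the image of $\sigma_i$. The $i$th relation becomes
$${\rm Ad}(w_i)\sum_kq_i^kZ_{i,k}=q_iZ_i.$$
This holds in degree 1. In degree $k\geq2$ it expresses $(q_i^k-q_i)Z_{i,k}$ in terms of the components of $Z_1,\ldots,Z_d$ of degree less than $k$. We may therefore take the $Z_{i,1}$ to be a basis of $\fu_1$ and solve for the other components by induction on $k$. After rescaling by a small $t$ and mapping $U\rtimes\Gamma$ to $GL_n(\Q_p)$, we get a residually trivial representation of $G_{\Q,S}$. Its Lie algebra lies in $\fg$ and contains $h$ and a set of generators of $\fu$, so it is $\fg$.

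\vspace{3mm}

\noindent{\bf Proof of Corollary \ref{groups}:} Every continuous homomorphism $G_\Q\to\overline{\Q}_p$ is a multiple of $\log\varepsilon$. So the image of $G_\Q$ in ${\bf G}_a^r$ lies in a line, and $r\leq1$ is necessary.

Assume that $r\leq1$. Choose a finite extension $K/\Q_p$ over which $\bf G$, an embedding ${\bf G}\subset GL_N$ and the given decomposition of ${\bf G}/{\bf G}'$ are defined, and over which a Levi subalgebra of $\fk={\rm Lie}\,{\bf G}'$ splits. Choose $h\in{\rm Lie}\,{\bf G}$ whose image in $K^e\times K^r$ has its first $e$ coordinates linearly independent over $\Q$, and its last coordinate non-zero if $r=1$. Regard $\fg=\Q_ph+\fk$ as a $\Q_p$-subalgebra of ${\rm End}_{\Q_p}(K^N)$.

We have $\fg'=\fg''=\fk$, and the simple quotients of $\fg$ are split simple algebras over $K$, hence isotropic. By Theorem \ref{main}, $\fg$ is the Lie algebra of a residually trivial $\rho$. Each $\rho(g)$ is the exponential of an element of $\fg$, and so lies in ${\bf G}(K)$. The Lie algebra of the Zariski closure of the image contains $\fk$, so this closure contains ${\bf G}'$. By the choice of $h$ it surjects onto ${\bf G}_m^e$ and onto ${\bf G}_a^r$, and hence onto their product. It is therefore $\bf G$.

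\section{Questions}

The representations of Section 4 are infinitely ramified as soon as $\fk\neq0$. Corollary \ref{solvable} shows that for solvable algebras this can be avoided.

\begin{quest}
Which of the algebras of Theorem \ref{main} occur for finitely ramified residually trivial representations? Does $\mathfrak{sl}_2(\Q_p)\ltimes\Q_p^2$?
\end{quest}

The assumption $p\neq2$ is used in Lemma \ref{cebotarev} to separate a Kummer extension from a totally real one, and again in Lemma \ref{pair}.

\begin{quest}
Does Theorem \ref{main} hold for $p=2$ and representations that are trivial modulo 4?
\end{quest}

If the residual hypothesis is dropped, inertia away from $p$ can have non-trivial finite image and the proof of Proposition \ref{necessary} no longer applies. Condition (2) then ceases to be necessary, as the $\Z_p^2$-extension of an imaginary quadratic field shows. A test case for condition (1) is the following.

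\begin{quest}
Let $D$ be a central division algebra of dimension 9 over $\Q_p$. Is there a Galois extension of $\Q$ whose group is a $p$-adic Lie group with Lie algebra $[D,D]$?
\end{quest}

\section{References}

\noindent [CR] Cornut, C., Ray, J., {\it Generators of the pro-$p$ Iwahori and Galois representations}, Int. J. Number Theory 14 (2018).

\vspace{3mm}

\noindent [DDMS] Dixon, J., du Sautoy, M., Mann, A., Segal, D., {\it Analytic pro-$p$ groups}, 2nd edition, Cambridge University Press, 1999.

\vspace{3mm}

\noindent [G] Greenberg, R., {\it Galois representations with open image}, Ann. Math. Qu\'ebec 40 (2016).

\vspace{3mm}

\noindent [HLMR] Hajir, F., Larsen, M., Maire, C., Ramakrishna, R., {\it On tamely ramified infinite Galois extensions}, arXiv preprint, 2024.

\vspace{3mm}

\noindent [Ka] Katz, N., {\it A note on Galois representations with big image}, Enseign. Math. 65 (2019).

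\vspace{3mm}

\noindent [KLR] Khare, C., Larsen, M., Ramakrishna, R., {\it Constructing semisimple $p$-adic Galois representations with prescribed properties}, Amer. J. Math. 127 (2005).

\vspace{3mm}

\noindent [Ko] Koch, H., {\it Galois theory of $p$-extensions}, Springer, 2002.

\vspace{3mm}

\noindent [LM] Lim, D., Maire, C., {\it Construction of non-odd Galois representations with large image}, arXiv:2608.04577.

\vspace{3mm}

\noindent [M] Maire, C., {\it On Galois representations with large image}, Trans. Amer. Math. Soc. 376 (2023).

\vspace{3mm}

\noindent [N] Neukirch, J., {\it On solvable number fields}, Invent. Math. 53 (1979).

\vspace{3mm}

\noindent [NSW] Neukirch, J., Schmidt, A., Wingberg, K., {\it Cohomology of number fields}, 2nd edition, Springer, 2008.

\vspace{3mm}

\noindent [R] Ramakrishna, R., {\it Infinitely ramified Galois representations}, Ann. of Math. 151 (2000).

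\vspace{3mm}

\noindent [Ra] Ray, A., {\it Galois representations ramified at one prime via relative deformation theory}, arXiv:2609.03954.

\vspace{3mm}

\noindent [S] Serre, J-P., {\it Topics in Galois theory}, Jones and Bartlett, 1992.

\vspace{3mm}

\noindent [T] Tang, S., {\it Algebraic monodromy groups of $l$-adic representations of $\Gal(\overline{\Q}/\Q)$}, Algebra Number Theory 13 (2019).

\end{document}
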